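\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\xy}{\langle x,y\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Deformations of Funk Metrics and the Algebraic Solutions of Hilbert's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the projectively flat Finsler metrics with algebraic indicatrices, in every dimension and degree, reversible or not. Up to a closed $1$-form, each of them is a finite sum of Funk metrics of complex algebraic hypersurfaces and of their derivatives under deformations of the hypersurfaces. On $\RP^n$ they are parametrized by rational functions and logarithms of polynomials. If $n\geq3$ and the indicatrices are nonsingular of degree at least three, we show that every Einstein metric and every metric of scalar flag curvature is locally a Minkowski or Funk metric, up to scaling, reversal and a closed $1$-form.
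\end{abstract}

\section{Introduction}

The regular case of Hilbert's Fourth Problem is to find the Finsler metrics on a convex domain whose geodesics are straight lines. They are called {\it projectively flat}. Hamel \cite{Ha} reduced the problem to a linear system of differential equations. Reversible solutions are described by integral geometry \cite{Bu,Po,Sz} and by symplectic geometry \cite{AP1}; for the irreversible case see \cite{AP2,APG}. Recently Z.~Shen \cite{S3} expressed all solutions analytic in the base point as power series. These descriptions involve arbitrary functions, and they do not tell us which solutions have tangent norms of a prescribed kind.

The model for an answer to that question is Beltrami's theorem: if the tangent norms are Euclidean, the metric has constant curvature. It has been extended one class at a time. Randers metrics were treated in \cite{BM}. For $(\alpha,\beta)$-metrics, C.~Yu \cite{Yu}, starting from equations of Shen \cite{S2}, obtained a classification in dimension $n\geq3$ and showed that every solution is a deformation of a Riemannian one. For $m$-th root metrics there are results under an irreducibility hypothesis \cite{LS}; see also \cite{Bri}. The solutions of constant flag curvature are also known \cite{S1,Li,LZ,LLZ}.

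In this paper we treat all {\it algebraic} Finsler metrics at once. By this we mean that each indicatrix lies on a real algebraic hypersurface. Nothing is assumed about its degree, its symmetries or its complex singularities, and the dependence on the base point is only smooth. The class contains Riemannian, Randers and $m$-th root metrics, the $(\alpha,\beta)$-metrics with algebraic $\phi$, and the examples of Berwald and Bryant. It is far from thin. Pogorelov's formula
$$F=\int_{S^{n-1}}|\langle\xi,y\rangle|\,m(\xi,\langle\xi,x\rangle)\,\ud\xi$$
gives an algebraic function when $m$ is a polynomial. So on bounded convex domains every smooth reversible solution on $\RR^n$ is a limit of algebraic ones.

The Funk metric of a convex domain is $1/t$, where $x+ty$ is the point at which the ray leaves the domain. The same expression makes sense for a piece $S$ of any complex hypersurface, and we denote it by $\Theta_S$. Our main result, Theorem \ref{main}, states that an algebraic metric is projectively flat if and only if near generic points it is a finite sum
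\begin{equation}\label{formula}
F=\theta+\sum_{j=1}^r c_j\,\frac{\partial^{k_j}}{\partial\ep^{k_j}}\Big|_{\ep=0}\Theta_{S_j^\ep},
\end{equation}
where $\theta$ is a closed $1$-form, $c_j\in\CC$, $k_j\geq0$, and each $S_j^\ep$ is an algebraic deformation of an algebraic hypersurface in $\CP^n$. In short, {\it every algebraic solution of Hilbert's Fourth Problem comes from deforming Funk metrics}. The Riemannian solutions, from which \cite{Yu} starts, belong to quadrics. Metrics with transcendental indicatrices, which include many of those in \cite{Yu}, are outside the scope of the theorem.

Section \ref{funk} introduces the terms of (\ref{formula}) and computes the classical examples. Section \ref{base} shows that, modulo a closed form, a solution which is algebraic in $y$ is also algebraic in $x$. In Section \ref{general} we prove that it then becomes rational along every line, and (\ref{formula}) follows from the residue theorem. Section \ref{unique} determines when two sums give the same metric. Section \ref{projective} gives a global formula on $\RP^n$.

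In Section \ref{nonsingular} we drop the assumption of projective flatness and consider the generic algebraic norms, namely the nonsingular ones. In degree two these give Randers metrics, among which there are many Einstein metrics and many metrics of scalar flag curvature. Theorem \ref{rigid} shows that there is no such abundance in any higher degree: {\it for $n\geq3$, either curvature condition leaves only Minkowski and Funk metrics, up to scaling, reversal and closed $1$-forms}.

Several ideas come from elsewhere. Hamel's system is a form of John's equation \cite{Jo}, and solving it by contour integrals is the idea of the Penrose transform \cite{EPW}. The residues we use are Abel--Radon transforms, and Proposition \ref{abel} is a variant of the inverse Abel theorem \cite{Gr,HP,Fa}. Funk metrics were used to build solutions of constant flag curvature in \cite{S1}. In Section \ref{nonsingular}, the passage from a regular spray to a flat cone structure is modelled on Hwang's work \cite{Hw}. Rationality of the spray has been used against the Einstein condition before, for instance in \cite{YY}.

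\section{Preliminaries}\label{basic}

Throughout, $n\geq2$. Finsler metrics are smooth off the zero section, positively homogeneous and strongly convex, but need not be reversible. A metric on a convex domain $\Omega\subseteq\RR^n$ is projectively flat if and only if it satisfies Hamel's equations \cite{Ha}
\begin{equation}\label{hamel}
L_{x^ky^l}=L_{x^ly^k}.
\end{equation}
A {\it Hamel function} is any solution of (\ref{hamel}) with $y^iL_{y^i}=L$. We allow complex meromorphic solutions. Write $H_{ij}=L_{y^iy^j}$. We need three standard facts.
\begin{enumerate}[(H1)]
\item $H$ is constant along lines: $H(x+ty,y)=H(x,y)$. Indeed, $y^kL_{x^ky^iy^j}=y^kL_{x^iy^jy^k}=0$, because $L_{x^iy^j}$ has degree zero in $y$.
\item For fixed $y_0$, the $1$-form $L_{y^i}(x,y_0)\ud x^i$ is closed. In particular, $L$ is a closed $1$-form if $H=0$.
\item Equation (\ref{hamel}) says that lines solve the Euler--Lagrange equations of $L$. So it holds in every affine chart of projective space when $L$ is regarded as a function on the tangent bundle. Under a change of chart, $H$ transforms as a tensor.
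\end{enumerate}

A smooth function $g(u)$ on a connected open subset of $\RR^m$ is {\it Nash} if $p(u,g(u))=0$ for some nonzero polynomial $p$. Such a function is semialgebraic on every ball, and hence real analytic \cite[Proposition 8.1.8]{BCR}. Nash functions form an integral domain which is closed under differentiation. A complex meromorphic germ satisfying such an equation is called {\it algebraic}. These properties pass to restrictions to affine subspaces, whenever the restrictions are defined.

\begin{definition}
A Finsler metric is \emph{algebraic} if each indicatrix lies on a real algebraic hypersurface. Equivalently, $F(x,\cdot)$ is Nash on $\RR^n\setminus\{0\}$ for each $x$.
\end{definition}

The following formulas, used only in Section \ref{nonsingular}, can be found in \cite{CS,S4}. The spray coefficients $G^i$ of $F$ satisfy
\begin{equation}\label{horizontal}
F_{x^k}=G^j_{y^k}F_{y^j}.
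\end{equation}
The Riemann curvature of a spray is
\begin{equation}\label{riemann}
R^i{}_k=2G^i_{x^k}-y^jG^i_{x^jy^k}+2G^jG^i_{y^jy^k}-G^i_{y^j}G^j_{y^k},
\end{equation}
and $\Ric=R^i{}_i$. The metric is {\it Einstein} if $\Ric=(n-1)K(x)F^2$. It is of {\it scalar flag curvature} if $R$ induces a scalar map on $T_xM/\RR y$; this holds for projectively flat metrics. Suppose that $G^i=\hat G^i+Py^i$, and put $X=y^k\partial_{x^k}-2\hat G^k\partial_{y^k}$ and $\Xi=P^2-XP$. Then, for some $\sigma_k$,
\begin{equation}\label{change}
R^i{}_k=\hat R^i{}_k+\Xi\delta^i_k+\sigma_ky^i,\qquad \Ric=\widehat{\Ric}+(n-1)\Xi.
\end{equation}

\section{Funk metrics and their deformations}\label{funk}

Fix $x_0\in\CC^n$ and $y_0\neq0$, and let $\ell_0\subset\CP^n$ be the line through $x_0$ with direction $y_0$. Nearby lines are parametrized as $x+ty$ with $t\in\CC\cup\{\infty\}$.

Let $z_0\neq x_0$ be a point of $\ell_0$, possibly at infinity. Let $u$ and $a$ be algebraic holomorphic germs at $z_0$ such that $u|_{\ell_0}$ has a simple zero at $z_0$. Put
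$$S=\{u=0\},\qquad S^\ep=\{u=\ep a\}.$$
For $(x,y,\ep)$ near $(x_0,y_0,0)$, the line $x+ty$ meets $S^\ep$ at a single point near $z_0$. If $t$ is the parameter of this point, we set
$$\Theta_{S^\ep}(x,y)=1/t.$$
This function is holomorphic and algebraic in $(x,y,\ep)$.

\begin{definition}
For $k\geq0$, the germ $\partial_\ep^k\Theta_{S^\ep}|_{\ep=0}$ is called a \emph{Funk term} of order $k$.
\end{definition}

\begin{example}\label{quadric}\upshape
Take $S^\ep=\{\sum(z^i)^2=1+\ep\}$, and put $\rho=1+\ep-|x|^2$ and $\Delta=\rho|y|^2+\xy^2$. Then
$$\Theta_{S^\ep}=\frac{\sqrt\Delta+\xy}{\rho},\qquad -2\,\partial_\ep\Theta_{S^\ep}=\frac{(\sqrt\Delta+\xy)^2}{\rho^2\sqrt\Delta}.$$
At $\ep=0$ these are the Funk metric of the ball and Berwald's metric. The spherical metric is the imaginary part of a branch of $\Theta_S$ for the quadric $1+\sum(z^i)^2=0$. Replacing $1$ by a nearby complex constant of modulus one gives metrics of Bryant \cite{Br,S1}.
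\end{example}

\begin{example}\upshape
Let $N$ be an algebraic Minkowski norm. The hypersurfaces $\{N(z)=1/\ep\}$ deform the hyperplane at infinity: take $u=1/z^n$ and $a=N(z/z^n)$ where $z^n>0$. Here $\Theta=\ep N(y+\Theta x)$. So $N(y)$ is a Funk term of order one.
\end{example}

Funk terms are best handled as residues. A {\it polar form} at $z_0$ is a germ $\omega=\omega_i\ud z^i$ of closed, algebraic, meromorphic $1$-form with poles only on a hypersurface $S$ as above. Define
\begin{equation}\label{T}
T_\omega(x,y)=\frac1{2\pi i}\oint\omega_i(x+ty)\,y^i\,\frac{\ud t}t,
\end{equation}
where the contour is a small circle in the Riemann sphere around the parameter of $z_0$.

\begin{lemma}\label{residue}
The functions $T_\omega$ and the Funk terms span the same complex vector space. They are algebraic Hamel functions.
\end{lemma}
\begin{proof}
Rescaling $t$ shows that $T_\omega$ is homogeneous of degree one. Since $\omega$ is closed, $y^i\partial_k\omega_i(x+ty)=\frac{\ud}{\ud t}\omega_k(x+ty)$. Integration by parts gives
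$$(T_\omega)_{x^k}=\frac1{2\pi i}\oint\omega_k(x+ty)\frac{\ud t}{t^2},\qquad
(T_\omega)_{x^ky^l}=\frac1{2\pi i}\oint\partial_l\omega_k(x+ty)\frac{\ud t}{t}.$$
The last expression is symmetric in $k$ and $l$, so $T_\omega$ is a Hamel function.

We have $\Theta_{S^\ep}=T_{\ud\log(u-\ep a)}$. Expanding in $\ep$ gives
\begin{equation}\label{derivative}
\Theta_S=T_{\ud u/u},\qquad \partial_\ep^k\Theta_{S^\ep}|_{\ep=0}=-(k-1)!\,T_{\ud(a^k/u^k)}\quad(k\geq1).
\end{equation}
So every Funk term has the form $T_\omega$.

Conversely, complete $u$ to algebraic local coordinates $(u,w)$, and write the coefficient of $\ud u$ in $\omega$ as $\sum_kA_k(w)u^k$. The $A_k$ are algebraic. Closedness shows that $A_{-1}$ is constant and that
$$\omega-A_{-1}\frac{\ud u}u-\ud\sum_{k\geq1}\frac{b_k}{u^k},\qquad b_k=-\frac{A_{-k-1}}k,$$
is holomorphic. A holomorphic form contributes nothing to (\ref{T}). Finally, $b_k$ is a linear combination of $(b_k+j)^k$, $j=0,\dots,k$, with constant coefficients. By (\ref{derivative}), $T_\omega$ is a combination of Funk terms. In particular it is algebraic.
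\end{proof}

\section{Dependence on the base point}\label{base}

We need a smooth version of the classical theorem on separately algebraic functions \cite[Chapter IX]{BoM}.

\begin{lemma}\label{separate}
Let $g(a,b)$ be smooth on a product $A\times B$ of open balls, and Nash in $a$ for each $b$. Assume one of the following:
\begin{enumerate}[(i)]
\item $g(a,\cdot)$ is Nash for each $a$;
\item for some $a_0\in A$, all the derivatives $\partial_a^\gamma g(a_0,\cdot)$, $|\gamma|\geq0$, are Nash.
\end{enumerate}
Then $g$ is Nash on some nonempty open subset of $A\times B$.
\end{lemma}
\begin{proof}
The set of $b$ for which $g(\cdot,b)$ satisfies a nontrivial equation of degree at most $d$ is closed. By Baire's theorem it contains a ball $B'$ for some $d$. Let $\mu_1,\mu_2,\dots$ be the monomials in $(a,g)$ of degree at most $d$. For each $b\in B'$ they are linearly dependent functions of $a$. Let $r$ be the largest dimension of their span, attained at $b_0$, and number them so that $\mu_1,\dots,\mu_r$ are independent at $b_0$.

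Choose linear functionals $\lambda_1,\dots,\lambda_r$ with $\det(\lambda_i\mu_k)\neq0$ at $b_0$. We can take point evaluations in case (i), and derivatives at $a_0$ in case (ii), since $g(\cdot,b_0)$ is analytic. For $b$ in a small ball around $b_0$ we have
$$\mu_{r+1}=\sum_{k\leq r}c_k(b)\mu_k,$$
and the $c_k$ are Nash by Cramer's rule. For each $b$ this is a nontrivial polynomial equation in $(a,g)$. So the graph of $g$ lies in a semialgebraic set of positive codimension, and hence in an algebraic hypersurface.
\end{proof}

\begin{proposition}\label{nash}
Let $F$ be a projectively flat algebraic Finsler metric on a convex domain $\Omega$. Then there is a closed $1$-form $\theta_0$ on $\Omega$ such that $L=F-\theta_0$ is Nash on $\Omega\times(\RR^n\setminus\{0\})$.
\end{proposition}
\begin{proof}
We first show that each entry $H_{ij}$ of the Hessian of $F$ is Nash. Take balls $A\subset\{x^n=h\}$ and $B\subset\{x^n=h+\delta\}$ of dimension $n-1$ inside $\Omega$, with $\delta>0$. By (H1),
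$$g(a,b):=H_{ij}(a,b-a)=H_{ij}(b,b-a).$$
The first expression is Nash in $b$ and the second is Nash in $a$. By Lemma \ref{separate}, $p(a,b,g)=0$ on an open set, for some polynomial $p\neq0$.

For $y^n>0$, the line $x+ty$ meets the two hyperplanes at points $a$ and $b$ which are rational in $(x,y)$, and $g(a,b)=y^nH_{ij}(x,y)/\delta$ when $a\in A$ and $b\in B$. Clearing powers of $y^n$ in $p$, we get a polynomial $q(x,y,\tau)\neq0$ which is invariant under $x\mapsto x+ty$, such that
$$\Psi(x,y):=q(x,y,H_{ij}(x,y))$$
vanishes on a nonempty open set $V\times W$. The function $\Psi$ is analytic in $y$, so it vanishes on $V\times(\RR^n\setminus\{0\})$. It is also constant along lines. For any $x\in\Omega$, it therefore vanishes on the open set of directions pointing from $x$ to $V$, and hence for all $y$. Thus $H_{ij}$ is Nash.

Now fix $y_0\neq0$ and let $\theta_0=F_{y^i}(x,y_0)\ud x^i$, which is closed by (H2). The function $L$ and its first $y$-derivatives vanish at $y_0$, and its Hessian is $H$. Integrating twice, we see that $L$ is analytic on $\Omega\times(\RR^n\setminus\{0\})$. It is Nash in $y$, and all its $y$-derivatives at $y_0$ are Nash in $x$. By Lemma \ref{separate}(ii), it satisfies a polynomial equation on an open set, and so everywhere.
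\end{proof}

\section{General case}\label{general}

Let $L$ be a Nash Hamel function on $\Omega\times(\RR^n\setminus\{0\})$. When continued along a complex line, $L$ may branch. Its Hessian does not, by (H1). This suggests averaging over the branches which have the same Hessian.

Inside the field of fractions of the Nash functions, let $K$ be the subfield generated over $\RR$ by the $x^i$, the $y^i$ and the $H_{ij}$. Put
$$\hat L=\frac1{[K(L):K]}\,\mathrm{Tr}_{K(L)/K}\,L\in K.$$

\begin{lemma}\label{trace}
$\hat L$ is a Hamel function with Hessian $H$. The difference $L-\hat L$ is a closed meromorphic $1$-form on $\Omega$.
\end{lemma}
\begin{proof}
The fields $K$ and $K(L)$ are finite extensions of $\RR(x,y)$. So the partial derivatives preserve them and commute with the trace. Taking the trace of Euler's identity, of (\ref{hamel}) and of $L_{y^iy^j}=H_{ij}\in K$ proves the first claim. The second follows from (H2).
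\end{proof}

Fix $(x_0,y_0)\in\Omega\times(\RR^n\setminus\{0\})$, with complex projective line $\ell_0$. Let $\cT$ be the manifold of pairs $(z,\ell)$, where $\ell$ is a complex projective line near $\ell_0$ and $z$ is any point of $\ell$. A function of degree one in $y$ defines a $1$-form on each line, and in this sense we may speak of extending it to $\cT$.

\begin{lemma}\label{poles}
$\hat L$ extends meromorphically to $\cT$. For each $z_0\in\ell_0$ there is a germ $\omega$ of closed, algebraic, meromorphic $1$-form at $z_0$ such that $\hat L(z,y)-\omega_i(z)y^i$ is holomorphic near $(z_0,\ell_0)$.
\end{lemma}
\begin{proof}
The Hessian is holomorphic near $(x_0,y_0)$, and (H1) extends it holomorphically to the finite points of $\cT$. Since $\hat L$ is a rational function of $(x,y,H)$, the function $\hat L(x+ty,y)$ is a quotient of two polynomials in $t$ with holomorphic coefficients. This gives the meromorphic extension, including at $t=\infty$. By (H1) and (H3) applied in another chart, the Hessian is holomorphic at the points at infinity as well.

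Work in an affine chart containing $z_0$, and let $y_1$ be a tangent vector of $\ell_0$ there. On a product of polydiscs around $(z_0,y_1)$, the function
$$E(z,y)=\int_0^1(1-s)\,H_{ij}\big(z,y_1+s(y-y_1)\big)(y-y_1)^i(y-y_1)^j\,\ud s$$
is holomorphic. Its Hessian is $H$, and it vanishes to second order at $y=y_1$. So $\hat L-E=\omega_i(z)y^i+c(z)$, where $\omega_i$ and $c$ are meromorphic functions of $z$ alone. Moreover $\omega_i(z)=\hat L_{y^i}(z,y_1)$. Hence $\omega$ is algebraic, and it is closed by (H2). Euler's identity at $y_1$ gives $c=0$.
\end{proof}

So the poles of $\hat L$ depend only on the point $z$, and not on the line through it. They lie on a fixed algebraic hypersurface, as we now check. Let $p(x,y)\neq0$ be the leading coefficient of a polynomial equation satisfied by $\hat L$. If $z_0$ is finite and $p(z_0,\cdot)\not\equiv0$, then $\hat L$ is bounded near $(z_0,y)$ for an open set of $y$ near $y_1$. So $\omega$ is holomorphic at $z_0$.

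Choose an algebraic hypersurface $\Sigma\subset\CP^n$ containing the hyperplane at infinity and all $z$ with $p(z,\cdot)\equiv0$. Call $(x_0,y_0)$ {\it generic} if $x_0\notin\Sigma$ and $\ell_0$ meets $\Sigma$ only at smooth points and transversally. Generic points form a dense open subset of $\Omega\times(\RR^n\setminus\{0\})$.

At a generic point, let $z_1,\dots,z_r$ be the points of $\ell_0\cap\Sigma$. The forms $\omega_1,\dots,\omega_r$ given there by Lemma \ref{poles} are polar forms. For $(x,y)$ near $(x_0,y_0)$, apply the residue theorem to $\hat L(x+ty,y)\,\ud t/t$ on the Riemann sphere. The residue at $t=0$ is $\hat L(x,y)$, and all other poles are near the $z_j$. Therefore
\begin{equation}\label{sum}
\hat L=-\sum_{j=1}^rT_{\omega_j}.
\end{equation}

\begin{theorem}[Classification]\label{main}
Let $F$ be an algebraic Finsler metric on a convex domain $\Omega\subseteq\RR^n$, $n\geq2$. Then $F$ is projectively flat if and only if every point of a dense open subset of $\Omega\times(\RR^n\setminus\{0\})$ has a neighborhood on which
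$$F=\theta+\sum_{j=1}^r c_j\,\frac{\partial^{k_j}}{\partial\ep^{k_j}}\Big|_{\ep=0}\Theta_{S_j^\ep},$$
where $\theta$ is a closed $1$-form and the sum is a finite complex linear combination of Funk terms. In this case, the sum at one such point determines $F$ on all of $\Omega$, up to a closed $1$-form.
\end{theorem}
\begin{proof}
Suppose that $F$ is projectively flat. By Proposition \ref{nash} and Lemma \ref{trace}, $F=\theta+\hat L$ near a generic point, where $\theta=\theta_0+(L-\hat L)$ is closed. By (\ref{sum}) and Lemma \ref{residue}, $\hat L$ is a combination of Funk terms.

Conversely, such an expression implies (\ref{hamel}) on a dense set by Lemma \ref{residue}, and hence everywhere. Finally, the Hessian of $F$ is analytic by Proposition \ref{nash}. So it is determined by one germ, and (H2) gives the last statement.
\end{proof}

The real part of any sum of Funk terms is a Hamel function. It gives a projectively flat metric on any domain over which it continues, in all real directions, to a positive and strongly convex function. As in Pogorelov's formula, these two inequalities remain to be checked in each example.

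\section{Non-uniqueness of expressions}\label{unique}

By Lemma \ref{residue}, the data in Theorem \ref{main} amount to polar forms $\omega_1,\dots,\omega_r$ at distinct points $z_1,\dots,z_r$ of $\ell_0$, taken modulo holomorphic forms. To compare two sets of data, it suffices to know when $\sum T_{\omega_j}$ is a closed $1$-form.

A change of affine chart replaces $1/t$ by $1/t+\ud\log\lambda\,(y)$ for an affine function $\lambda$. This changes $T_\omega$ by a closed form, since the residue of $\omega$ along $S$ is constant. So we may assume that all the $z_j$ are finite.

\begin{proposition}\label{abel}
The sum $T=\sum T_{\omega_j}$ is a closed $1$-form if and only if there is a closed rational $1$-form $\varrho$ such that $\varrho-\omega_j$ is holomorphic at each $z_j$, and $\varrho$ has no other pole on $\ell_0$ except possibly a logarithmic pole along the hyperplane at infinity.
\end{proposition}
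\begin{proof}
If $\varrho$ exists, the residue theorem gives $T=-\varrho_i(x)y^i$.

For the converse, note that by (\ref{T}) the function $s\mapsto-T(x+sy,y)$ is the sum of the principal parts of the $\omega_j$ on the line $x+sy$. Hence $T$ extends meromorphically to $\cT$, and $T+\omega_j$ is holomorphic near $(z_j,\ell_0)$. At infinity $T(x+sy,y)=-c/s+O(s^{-2})$, where the constant $c$ is the sum of the residues of the $\omega_j$.

Suppose that $T=-\varrho_i(x)y^i$. Then $\varrho_i=-T_{y^i}$ is rational on every line near $\ell_0$. In particular it is separately rational in $n$ independent directions, so it is rational \cite[Chapter IX]{BoM}. The identity $T=-\varrho_iy^i$ continues to $\cT$ and shows that $\varrho$ has the stated poles.
\end{proof}

Thus the local classifying data are algebraic polar parts along a line, modulo those of closed rational forms. For instance, the two branches of $\Theta_S$ for the quadric in Example \ref{quadric} add up to the closed form $-\ud\log(1-|x|^2)$.

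\section{Algebraic metrics on projective space}\label{projective}

On the whole projective space the polar parts fit together, and the classification becomes global. We use a theorem of \'Alvarez Paiva \cite{AP2}: a Finsler metric on $\RP^n$ whose geodesics are lines is the sum of a reversible one and an exact $1$-form.

Call a function $f$ on the affine chart $\RR^n$ {\it admissible} if
\begin{equation}\label{admissible}
f(x)=R(x)+\mathrm{Re}\sum_jc_j\log P_j(1,x).
\end{equation}
Here $R$ is a real rational function with no pole on $\RP^n$, the sum is finite, $c_j\in\CC$, and the $P_j$ are complex homogeneous polynomials with no zero on $\RP^n$.

\begin{theorem}\label{global}
A Finsler metric $F$ on $\RP^n$, $n\geq2$, is algebraic and has lines as its geodesics if and only if
\begin{equation}\label{hilbert}
F(x,y)=\ud\varphi(y)+\frac1\pi\,\mathrm{p.v.}\!\int_{-\infty}^\infty\frac{\ud}{\ud t}f(x+ty)\,\frac{\ud t}t,
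\end{equation}
where $\varphi$ is smooth on $\RP^n$ and $f$ is admissible. The function $f$ is unique up to a constant.
\end{theorem}
\begin{proof}
Let $g(t)$ be a rational function with no real pole and $g(\infty)=0$. Write $g=g_++g_-$, where $g_+$ and $g_-$ are the sums of its principal parts in the upper and lower half-planes. Then
\begin{equation}\label{pv}
\mathrm{p.v.}\!\int_{-\infty}^\infty g(t)\frac{\ud t}t=-\pi i\,\big(g_+(0)-g_-(0)\big).
\end{equation}

Suppose that $F$ is algebraic and that its geodesics are lines. By the theorem just quoted we may assume that $F$ is reversible. In each chart, $F$ is the even part of the function in Proposition \ref{nash}, so $F$ is itself Nash. Take $L=F$ in Lemma \ref{trace}. The involution $y\mapsto-y$ preserves $K$ and fixes $F$. So the $1$-form $F-\hat F$ is even, and therefore zero. Thus Lemma \ref{poles} applies to $F$ along every oriented real line.

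A non-real point $z\in\CP^n$ lies on the complexification of exactly one real line. Orient this line so that the parameter of $z$ has positive imaginary part. Lemma \ref{poles} then assigns to $z$ a closed meromorphic $1$-form modulo holomorphic ones. The oriented line depends continuously on $z$, so these polar parts agree locally. They vanish near $\RP^n$, because $F$ is holomorphic on a complex neighborhood of the compact real unit tangent bundle.

The polar set is therefore a compact analytic hypersurface disjoint from $\RP^n$, or is empty. By Chow's theorem it is a finite union of irreducible hypersurfaces $\{P_j=0\}$. Let $c_j$ be the residue along $\{P_j=0\}$, and subtract $\sum c_j\,\ud\log P_j$ from the polar parts. What remains is locally the differential of a meromorphic function, because the first homology of the complement of a hypersurface in a small ball is generated by meridians. Since $H^1(\CP^n,\cO)=0$, the polar parts of these functions are those of a single rational function $R_0$, which has no real pole.

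Put $f_0=R_0+\sum c_j\log P_j(1,x)$ and $g(t)=\frac{\ud}{\ud t}f_0(x+ty)$. The rational function $F(x+ty,y)$ has the principal parts of $g$ in the upper half-plane. By reversibility, it has those of $-g$ in the lower one. It has no real pole and vanishes at infinity. So it equals $g_+-g_-$, and (\ref{pv}) gives (\ref{hilbert}) with $f=\mathrm{Re}(if_0)$.

Conversely, let $f$ be admissible and $g(t)=\frac{\ud}{\ud t}f(x+ty)$. By (\ref{pv}), the integral in (\ref{hilbert}) is a combination of two contour integrals of the form (\ref{T}). It is thus analytic, and by Lemma \ref{residue} and its proof it is an algebraic Hamel function.

It remains to treat the points at infinity. Since $S^n$ is simply connected, $P_j:S^n\to\CC\setminus\{0\}$ has winding number zero on every great circle. So on each real line, $P_j$ has equally many zeros in the two half-planes. Hence $(g_+-g_-)\ud t$ has no pole at $t=\infty$. It is then the unique $1$-form on the complex line with its given non-real principal parts and no other poles. This description is independent of the chart, so the conclusions hold on all of $\RP^n$.

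Finally, the even part of $F$ determines $g_+-g_-$ on every line. So it determines $g$, and hence $\ud f$.
\end{proof}

The choice $f=\frac12\log(1+|x|^2)$ gives the round metric. By compactness, adding any admissible function with a small enough coefficient gives another Finsler metric on $\RP^n$.

\section{Nonsingular indicatrices}\label{nonsingular}

We say that an indicatrix is {\it nonsingular of degree $d$} if its Zariski closure in $\CP^n$ is a nonsingular hypersurface of degree $d$. This is the generic case among indicatrices of degree at most $d$. For a bounded convex domain $D$, write $\Theta_D$ for its Funk metric.

\begin{theorem}\label{rigid}
Let $n\geq3$ and $d\geq3$. Let $F$ be a Finsler metric on an $n$-manifold $M$ whose indicatrices lie on hypersurfaces of degree at most $d$, and whose indicatrix at $x_0$ is nonsingular of degree $d$. Suppose that $F$ is Einstein or of scalar flag curvature. Then, in suitable coordinates near $x_0$,
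$$F=N(y)+\ud f\qquad\text{or}\qquad F=c\,\Theta_D(x,\pm y)+\ud f,$$
where $N$ is a Minkowski norm, $D$ is a bounded convex domain, $c>0$ and $f$ is a smooth function. In particular, $F$ is locally projectively flat near $x_0$.
\end{theorem}

The assumption $d\geq3$ cannot be dropped, as Riemannian Einstein metrics show. Neither can nonsingularity, as Berwald's metric shows.

We work on $M\times\RR$, with an extra coordinate $x^0$ and tangent vectors $Y=(\tau,y)$. The indices $a,b,c$ run from $0$ to $n$. For $x$ near $x_0$, the forms of degree $d$ in $Y$ which vanish on the graph $\tau=F(x,y)$ form a line: there is at least one by hypothesis, and the dimension is upper semicontinuous. So this line has a real generator $\Phi(x,Y)$ which is smooth in $x$ and independent of $x^0$. After shrinking $M$, each $Z_x=\{\Phi(x,\cdot)=0\}\subset\CP^n$ is nonsingular.

Let $\cC_x\subset\CC^{n+1}\setminus\{0\}$ be the cone over $Z_x$, and let $\cC$ be the union of these cones. Write $\Phi_a=\partial\Phi/\partial Y^a$, and similarly $\Phi_{ab}$. A function on $\cC$ is {\it regular} if it is smooth in $x$ and holomorphic in $Y$.

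All derivatives of $F$, and so the spray and its curvature, are rational functions on the irreducible cones $\cC_x$. Identities between them continue from real $y$ to all of $\cC_x$. Put $W=(0,G^1,\dots,G^n)$. Then (\ref{horizontal}) becomes
\begin{equation}\label{first}
\xi^a\Phi_{x^a}=\Phi_b\,\partial_\xi W^b\qquad\text{for $\xi$ tangent to $\cC_x$}.
\end{equation}
This equation is unchanged if we add to $W$ a multiple of $Y$ by a function of degree one. For any such representative of $W$ modulo $Y$, let
$$X=Y^a\partial_{x^a}-2W^a\partial_{Y^a}.$$
Taking $\xi=Y$ in (\ref{first}) gives $Y^a\Phi_{x^a}=2\Phi_bW^b$, so $X$ is tangent to $\cC$. Differentiating this identity along $\xi$ and using (\ref{first}) again gives $\xi^a(X\Phi_a-\Phi_{x^a})=0$. Hence
\begin{equation}\label{EL}
X\Phi_a=\Phi_{x^a}+\mu\Phi_a
\end{equation}
for some meromorphic function $\mu$.

\begin{lemma}\label{nopole}
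Under the hypotheses of Theorem \ref{rigid}, $W$ modulo $Y$ has no pole on any $Z_x$.
\end{lemma}
\begin{proof}
{\it Step 1. The form of a pole.} Locally choose a regular $W_0$ of degree two with $2\Phi_bW_0^b=Y^a\Phi_{x^a}$. Then $V=W-W_0$ is tangent to $\cC_x$. Let $\II$ be the second fundamental form of $Z_x$, that is, the form induced by $\Phi_{ab}$ on $T\cC_x/\CC Y$. By (\ref{EL}), $\II(V,\cdot)$ is regular.

The Gauss map of $Z_x$ is given by the forms $\Phi_a$, which have no common zero. So it contracts no curve. Its differential is $\II$. Hence $\det\II\not\equiv0$, and the poles of $V$ modulo $Y$ lie in $\{\det\II=0\}$.

Suppose that there is a pole. Take a small disc in $Z_x$ through it, on which $\tau\Phi_0\det\II$ does not vanish identically. By the maximum principle, the pole persists when $x$ and the disc are moved slightly. Move them so that $\tau\Phi_0\det\II$ has the largest possible number of distinct zeros in the disc. Nearby, these zeros vary smoothly, and each of the three factors has constant order along them.

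After one more small move, we obtain a regular function $s$ of degree zero, with nonzero differential along $\cC_x$, such that $\tau$ and $\Phi_0$ are units times $s^m$ and $s^k$ with $m,k\geq0$, and a representative of $W$ is
$$W=W_0+s^{-p}v,\qquad p\geq1.$$
Here $v$ is regular, tangent to $\cC_x$, and not proportional to $Y$ on $\{s=0\}$.

On $\{s=0\}$ we have $\II(v,\cdot)=0$. The Gauss map restricted to this divisor is generically an immersion. So we may also assume that
$$\kappa:=\ud s(v)\neq0.$$
If $\psi$ is a unit times $s^q$, it follows that
\begin{equation}\label{order}
X\psi/\psi=-2q\kappa s^{-p-1}+O(s^{-p}).
\end{equation}

{\it Step 2. We have $k=0$.} Using (\ref{EL}) for an index with $\Phi_a\neq0$, we get $\mu=O(s^{-p})$. Using it for $a=0$, we get $X\Phi_0/\Phi_0=\mu$, because $\Phi_{x^0}=0$. So $k=0$ by (\ref{order}). Consequently $y$ is a local coordinate on $\cC_x$, and $F=\tau$ is regular in $(x,y)$. Also $y\neq0$, by Euler's identity for $\Phi$.

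{\it Step 3. The curvature.} The components $\hat G^i=W^i$, $i\geq1$, of our representative define a spray with $G^i=\hat G^i+Py^i$. As $F$ is constant along the spray $G$, we have $P=XF/(2F)$. By (\ref{order}), $P=-m\kappa s^{-p-1}+O(s^{-p})$. Therefore
$$\Xi=P^2-XP=m(m+2p+2)\kappa^2s^{-2p-2}+O(s^{-2p-1}).$$
In (\ref{riemann}) for $\hat G$, the first two terms are $O(s^{-p-2})$. The last two give
$$\hat R^i{}_k=p(p+2)\,\kappa\,v^is_{y^k}\,s^{-2p-2}+O(s^{-2p-1}).$$
By (\ref{change}), the coefficient of $s^{-2p-2}$ in $\Ric$ is
$$\big(p(p+2)+(n-1)m(m+2p+2)\big)\kappa^2\neq0.$$
This is impossible if $\Ric=(n-1)K(x)F^2$.

If $F$ has scalar flag curvature, then by (\ref{change}) $\hat R$ induces a scalar map on $\CC^n/\CC y$. So does its leading coefficient. But this coefficient induces a map of rank one, since $\ud s(y)=0$ and $\ud s(v)\neq0$. As $n-1\geq2$, this is again impossible.
\end{proof}

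\begin{lemma}\label{connection}
There is a flat torsion-free connection $\nabla$ on $M\times\RR$, invariant under $\partial/\partial x^0$, such that $\nabla\Phi=\nu\otimes\Phi$ for some $1$-form $\nu$.
\end{lemma}
\begin{proof}
Fix $x$. By Lemma \ref{nopole}, $W$ defines a holomorphic section of $\cO(2)^{n+1}/\cO(1)$ on $Z_x$. Since $Z_x$ is a hypersurface of dimension at least two, $H^1(Z_x,\cO(1))=0$, and every section of $\cO(j)$ on it is a polynomial. So $W$ has a representative whose components are quadratic forms in $Y$.

By (\ref{first}), $\Phi_{x^a}-\Phi_b\,\partial_{Y^a}W^b=\lambda\Phi_a$ on $\cC_x$. Here $\lambda$ is holomorphic of degree one, because the $\Phi_a$ have no common zero. Thus $\lambda$ is a linear form. Replacing $W$ by $W+\lambda Y$ removes the right-hand side. With $\Gamma^b_{ac}=\partial_{Y^a}\partial_{Y^c}W^b$ we obtain
\begin{equation}\label{parallel}
\Phi_{x^a}-\Gamma^b_{ac}Y^c\Phi_b=\nu_a\Phi,\qquad\Gamma^b_{ac}=\Gamma^b_{ca}.
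\end{equation}

The $\Phi_b$ form a regular sequence of degree $d-1\geq2$, so they have no linear syzygy. Together with Euler's identity, this shows that
\begin{equation}\label{scalar}
A^b_cY^c\Phi_b\in\CC\,\Phi\quad\text{only if the matrix $A$ is scalar.}
\end{equation}
So the difference of two solutions of (\ref{parallel}) has the form $\rho_a\delta^b_c$, and it vanishes by symmetry. The linear system (\ref{parallel}) thus has a unique solution at each $x$. This solution is real, smooth in $x$ and independent of $x^0$. It defines $\nabla$.

The curvature operators of $\nabla$ preserve the line spanned by $\Phi$. By (\ref{scalar}) they have the form $\rho_{ab}\,\mathrm{Id}$. The first Bianchi identity gives $\rho_{ab}=0$, since $n+1\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take local affine coordinates $\xi$ for $\nabla$. In them the real cone $\{\Phi=0\}$ is constant. The graph of $F$ over $y\neq0$ is a component of this cone minus its vertex. So, by continuity, the open convex cone $C=\{\tau>F(x,y)\}$ is constant too.

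The field $\partial/\partial x^0$ lies in $C$ and preserves $\nabla$ and $\Phi$. By (\ref{scalar}) it has the form $\gamma\xi+e$, with $\gamma\in\RR$ and $e$ a constant vector.

Suppose that $\gamma=0$. Choose the coordinates so that $e=\partial/\partial\xi^0$ and $C=\{\ud\xi^0>N(\ud\xi^1,\dots,\ud\xi^n)\}$ for a Minkowski norm $N$. Then $\xi^1,\dots,\xi^n$ are coordinates on $M$, and $\xi^0=x^0-f(x)$. Comparing the two descriptions of $C$ gives $F=N+\ud f$.

Suppose that $\gamma\neq0$, and let $\pm$ be its sign. After a translation $e=0$, so $\xi\in\pm C$. Choose linear coordinates in which $\pm C$ is the cone over $\{1\}\times D$, with $D$ bounded and convex. Write $\xi=\exp(u)(1,w)$. Then $w$ gives coordinates on $M$, and $u=\gamma x^0+h(x)$. A tangent vector lies in $\pm C$ exactly when $\ud u>\Theta_D(w,\ud w)$. Hence
$$F=|\gamma|^{-1}\Theta_D(w,\pm\ud w)-\gamma^{-1}\ud h.\qedhere$$
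\end{proof}

\end{document}
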